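\documentclass[10pt]{amsart}

\usepackage{amssymb,amsmath}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\qedsymbol}{$\blacksquare$}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\SL}{\mathbf{SL}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\mQ}{\mathcal{Q}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\mW}{\mathcal{W}}

\title[Covers of quadrangles over arbitrary fields]{Covers of generalized quadrangles over arbitrary fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve the factorization problem of Cardinali and Sastry for all generalized quadrangles having a quadric as a geometric hyperplane, with doubly subtended ovoids that are hyperplane sections. The field and the dimension are arbitrary, and the ambient quadrangle is not assumed to be classical. The quadrangles for which all covers factorize correspond to certain Steinberg symbols of the field. A condition on valuations decides whether all quadrangles with the given ovoids come from the Witt ring. When they do not and the field is countable, there is one for which no cover but the canonical one factorizes.
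\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
{\footnotesize\tableofcontents}

\section{Introduction}

Let $\mS$ be a thick generalized quadrangle with a thick subquadrangle $\mS'$ as a geometric hyperplane. Two geometries come with this pair: the complement $\mA=\mS\setminus\mS'$, and the geometry $\mE$ of subtended ovoids and their rosettes. They are linked by the projection $\pi:\mA\to\mE$ which sends a point to the ovoid it subtends. Say that a cover $\gamma:\mA\to\mE$ {\em factorizes} if some automorphism $\widetilde\alpha$ of $\mA$ completes the following diagram:
\[
\xymatrix{ & \mA\ar[d]^{\gamma}\ar@{.>}[dl]_{\widetilde\alpha}\\ \mA\ar[r]_{\pi} & \mE }
\]
Cardinali and Sastry \cite{CS} suggested that all $2$-covers factorize for the pair $\mW(2^n)\subset\mQ(5,2^n)$. J. A. Thas and K. Thas \cite{TT1} confirmed this. They showed that each cover equals $\alpha\circ\pi$ for a unique $\alpha\in\Aut(\mE)$, and their main theorem says that all covers factorize (the {\em higher decomposition property}) precisely when all automorphisms of $\mE$ come from automorphisms of $\mS$. This criterion is verified for $\mQ(5,q)$ and $\mathcal{H}(4,q^2)$ in \cite{TT1}, and for the Kantor-Knuth quadrangles in \cite{TT2}. In each of these cases $\mS$ is finite and known in advance.

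Our aim is to replace the criterion by a classification. Call $(\mS,\mS')$ {\em of orthogonal type} if $\mS'$ is a quadric in a finite-dimensional projective space over a field $K$, and every subtended ovoid is a hyperplane section of $\mS'$ subtended by exactly two points. (The number two is automatic if $\mathrm{char}\,K\neq2$.) Nothing more is asked of $\mS$. We will see that $\mE$ then also belongs to a pair $(\mS_0,\mS')$ in which $\mS_0$ is a quadric
\[ X_{11}X_{22}-X_{12}X_{21}=Q(w). \]
Here $Q$ is an anisotropic quadratic form of dimension at least $2$ which represents $1$ and has nondegenerate polar form $B$. Every such $Q$ occurs. The geometry of \cite{CS} is the case $K=\F_{2^n}$. Any quadrangle $\mS\supset\mS'$ giving rise to $\mE$ will be called a {\em quadrangle over $\mE$}; these are considered up to isomorphisms fixing $\mS'$ elementwise.

Let $\Delta\leq K^\times$ be generated by $-1$ and the nonzero values of $Q$. A {\em $Q$-symbol} is a map $c:K^\times\times K^\times\to\F_2$, a homomorphism in each variable, such that
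\[ c(a,1-a)=0\quad(a\neq0,1),\qquad c(a,d)=0\quad(a\in K^\times,\ d\in\Delta). \]
Each $\alpha\in\Aut(\mE)$ is induced by a semilinear map, and so has a companion automorphism $\tau\in\Aut(K)$. Let $\Sigma$ be the group of the $\tau$ which occur; it is the stabilizer of the isometry class of $Q$.

\begin{theorem}\label{MT1}
There is an explicit injection $c\mapsto\mS_c$ from the $Q$-symbols to the quadrangles over $\mE$, sending $0$ to the quadric $\mS_0$, with the following properties.
\begin{itemize}
\item[{\rm(i)}] For $\mS=\mS_c$, the cover $\alpha\circ\pi$ factorizes if and only if the companion automorphism $\tau$ of $\alpha$ satisfies $c(a^\tau,b^\tau)=c(a,b)$ for all $a,b$.
\item[{\rm(ii)}] For every other quadrangle over $\mE$, some cover $\alpha\circ\pi$ with $\alpha$ linear does not factorize.
\end{itemize}
So a pair of orthogonal type has the higher decomposition property if and only if $\mS=\mS_c$ for a $\Sigma$-invariant $Q$-symbol $c$.
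\end{theorem}

The $\mS_c$ belong to a larger family. A {\em Witt function} is a map $\varphi:K\to\F_2$ with $\varphi(0)=0$ and
\[ \varphi(da)=\varphi(a),\qquad \varphi(a)+\varphi(b)=\varphi(a+b)+\varphi(ab(a+b))\qquad(a,b\in K,\ d\in\Delta). \]
These are the defining relations of the additive group of the Witt ring, taken modulo $\Delta$. We call $\varphi$ {\em trivial} if on $K^\times$ it is a constant plus a homomorphism. To each $\varphi$ we attach a quadrangle $\mS_\varphi$ over $\mE$, and in Theorem \ref{which} we list the covers which factorize for it. Whether further quadrangles exist depends on the valuations of $K$. A nontrivial Krull valuation $|\cdot|$ of $K$, written multiplicatively, is {\em definite} if
\[ |B(w,w')|^2\leq|Q(w)Q(w')|\qquad\text{for all }w,w'. \]

\begin{theorem}\label{MT2}
\begin{itemize}
\item[{\rm(i)}] If $K$ has no definite valuation, then $\varphi\mapsto\mS_\varphi$ is a bijection from the Witt functions modulo the trivial ones onto the set of all quadrangles over $\mE$.
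\item[{\rm(ii)}] If $K$ has a definite valuation, then some quadrangle over $\mE$ is not of the form $\mS_\varphi$. If moreover $K$ is countable, there is a quadrangle over $\mE$ for which $\pi$ is the only cover that factorizes.
\end{itemize}
\end{theorem}

Some consequences are drawn in \S\ref{fields}. Over a local or global field, higher decomposition characterizes the quadric $\mS_0$. Over $\F_2((x))((y))$ it does not. And the factorization expected in \cite{CS} can fail for all $\gamma\neq\pi$, even when $\mE$ consists of elliptic ovoids of $\mW(K)$ with $K$ perfect of characteristic $2$.

For finite $K$ it is known that $\mS_0$ is the only quadrangle over $\mE$. This is due to Thas and Payne \cite{TP} in even characteristic, and to Brown \cite{Brown2} and Brouns, Thas and Van Maldeghem \cite{BTVM} in general; it is also a special case of Theorem \ref{MT2}(i). The description of $2$-covers of $\mE$ by cohomology is Brown's idea \cite{Brown1,Brown2}. The quadrangles $\mS_\varphi$ are built from the Maslov index with values in the Witt group (see \cite{KT} and its references), which for symbols amounts to Kubota's cocycle \cite{Kubota}. Theorem \ref{MT2}(ii) uses a map onto a thin quadrangle; maps of this kind are studied in \cite{TT3}. We do not settle whether higher decomposition holds for every finite generalized quadrangle.

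Section \ref{orth} sets up coordinates and the cohomological dictionary. In \S\ref{sym} we decide when axial symmetries lift. Theorems \ref{MT1} and \ref{MT2}(i) are proved in \S\ref{witt}, and Theorem \ref{MT2}(ii) in \S\ref{val}. Two lemmas on quadratic forms are kept for an appendix.

\section{Definitions}

\subsection{Ovoids and rosettes}

Throughout, $\mS$ is a thick generalized quadrangle and $\mS'$ is a proper thick subquadrangle such that each line of $\mS$ has either one or all of its points in $\mS'$. The points and lines outside $\mS'$ form $\mA$. A point $x$ of $\mA$ {\em subtends} the ovoid $\mO_x=x^\perp\cap\mS'$, whose points correspond to the lines on $x$. A line $L$ of $\mA$ meets $\mS'$ in its {\em base point} $p$, and defines the {\em rosette} $\{\mO_x : x\in L,\ x\neq p\}$. Any two ovoids of this rosette meet in $p$ only, and every point of $\mS'$ not collinear with $p$ lies in one of them. The subtended ovoids and the rosettes are the points and lines of $\mE$.

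\subsection{Covers}

A {\em cover} is a morphism of geometries which is bijective on each point row and each line pencil. By lower decomposition \cite[Theorem 1.2]{TT1}, every cover $\mA\to\mE$ has the form $\alpha\circ\pi$ for a unique $\alpha\in\Aut(\mE)$. We say that $\alpha$ {\em lifts} to $\mS$ if $\alpha\circ\pi$ factorizes.

\subsection{Quadrics}

By a {\em quadric} we mean the thick quadrangle of singular points and totally singular lines of a form which is the orthogonal sum of two hyperbolic planes and a nonzero finite-dimensional anisotropic space. We need three standard facts.
\begin{itemize}
\item A quadratic space containing a hyperbolic plane is spanned by its singular vectors.
\item (Witt, see \cite[Theorem 8.3]{EKM}.) In a finite-dimensional quadratic space with nondegenerate polar form, any isometry between subspaces extends to an isometry of the space.
\item (Tits \cite[8.2.5 and 8.6]{Tits}.) Any automorphism of a quadric with form $q$ is induced by a $\tau$-semilinear bijection $g$ with $q(gv)=r\,q(v)^\tau$, for some $\tau\in\Aut(K)$ and $r\in K^\times$.
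\end{itemize}

\subsection{Cocycles}

A {\em triangle} of $\mE$ is a triple of pairwise collinear points. It is {\em proper} if no rosette contains it. A {\em cochain} is a symmetric $\F_2$-valued function on pairs of collinear points of $\mE$ which is zero on equal pairs. It is a {\em cocycle} if its sum around every triangle is zero, and a {\em coboundary} if it has the form $(\mO,\mO')\mapsto g(\mO)+g(\mO')$. We write $H^1$ for the group of cocycles modulo coboundaries. It is the dual of the first homology group $H_1$, over $\F_2$, of the clique complex of $\mE$.

\section{Covers of orthogonal type}\label{orth}

\subsection{The geometry $\mE$}

Suppose that $\mS'$ is a quadric in $(V',q)$ and that all subtended ovoids are hyperplane sections. Such an ovoid $\mO$ contains two noncollinear points, so it spans its hyperplane $\langle\mO\rangle$.

\begin{lemma}\label{ros}
A rosette with base point $p$ containing $\mO$ consists of the sections by the hyperplanes other than $p^\perp$ in the pencil spanned by $\langle\mO\rangle$ and $p^\perp$. The map $\pi$ is a cover, and $\mE$ is connected and determined by any one of its ovoids. If a subtended ovoid $\mO$ misses the base point of a rosette $R$, the number of members of $R$ collinear with $\mO$ is the size of the fibers of $\pi$.
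\end{lemma}

\begin{proof}
A projective line on $p$ which is not in $p^\perp$ has a second singular point. So if $\mO'$ is another member of the rosette, $\langle\mO\rangle\cap\langle\mO'\rangle\subseteq p^\perp$, and $\langle\mO'\rangle$ is in the pencil. Any hyperplane $H\neq p^\perp$ of the pencil contains a point of $\mS'\setminus p^\perp$, and the member of the rosette on this point spans $H$. Thus the rosette depends only on $\mO$ and $p$, and $\pi$ is a cover.

Points of $\mA$ with different ovoids are collinear or have a common neighbour in $\mA$. So $\mA$ and $\mE$ are connected, and $\mE$ is obtained from one ovoid by repeatedly forming rosettes.

Finally let $\mO=\mO_x$. Each line over $R$ has one point $y$ collinear with $x$, and the $\mO_y$ are the members of $R$ collinear with $\mO$. They are distinct, since $\mO_x\cap\mO_y$ determines the line $xy$, and $\pi$ is injective on that line.
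\end{proof}

Let $(W,Q)$ be anisotropic of finite dimension at least $2$, with nondegenerate polar form $B$, and let $e\in W$ with $Q(e)=1$. Put
\[ T(w)=B(w,e),\qquad W_1=\{w\in W: T(w)=1\}. \]
Write $[\xi,\eta]$ for the determinant of $\xi,\eta\in K^2$. On $V=K^2\oplus K^2\oplus W$ take the form
\begin{equation}\label{model}
q(\xi,\eta,w)=[\xi,\eta]-Q(w),\quad\text{with polar form}\quad f(x,x')=[\xi,\eta']+[\xi',\eta]-B(w,w').
\end{equation}
Let $\mS_0$ be its quadric. The section by the hyperplane $e^\perp=\{T(w)=0\}$ is a quadric as well. Two points outside it subtend the same ovoid exactly when they are equal or span a line through $\langle e\rangle$. So we obtain a pair of orthogonal type.

\begin{proposition}\label{std}
For every pair $(\mS,\mS')$ of orthogonal type there is a triple $(W,Q,e)$ as above such that $\mS'=\mS_0\cap e^\perp$, and such that $\mS$ and $\mS_0$ define the same geometry $\mE$.
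\end{proposition}

\begin{proof}
Let $\mO$ be a subtended ovoid and write $\langle\mO\rangle=\ker\lambda$. Extend $q$ to $V=V'\oplus Kx$ by $q(v+ax)=q(v)+a\lambda(v)$, with polar form $f$. For a point $p$ of $\mS'\setminus\mO$, the plane $\langle x,p\rangle$ is hyperbolic and its orthogonal complement is isometric to $\ker\lambda$. As $\mO$ contains no line, $\ker\lambda$ is the sum of a hyperbolic plane and an anisotropic space. So $V$ defines a quadric $\mS_0\supset\mS'$, in which $x$ subtends $\mO$. By Lemma \ref{ros}, $\mS_0$ and $\mS$ define the same $\mE$, with fibers of the same size. (In characteristic not $2$ this size is $2$, because then $V'$ is the orthogonal complement of a nonsingular vector.)

Let $W$ be the orthogonal complement in $V$ of a hyperbolic $4$-space of $V'$; it is anisotropic. Let $y$ be the second point of $\mS_0$ subtending $\mO$, scaled so that $e=x-y$ is orthogonal to $V'$. Then $0\neq e\in W$ and $f(x,e)=q(e)\neq0$, so $V'=e^\perp$. If $r\neq0$ were in the radical of $f$, the reflection in $e+r$ would fix $V'$ pointwise and take $x$ to a third point subtending $\mO$. So $f$ is nondegenerate. Now scale $q$ so that $q(e)=-1$, and put $Q=-q|_W$.
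\end{proof}

From here on $(W,Q,e)$ and $\mE$ are fixed. We represent the points of $\mA_0=\mS_0\setminus\mS'$ by the vectors
\[ x=(\xi,\eta,w)\quad\text{with}\quad w\in W_1,\quad[\xi,\eta]=Q(w). \]
Note that $\xi$ and $\eta$ are independent. The other point subtending $\mO_x$ is $\sigma x=e-x=(-\xi,-\eta,e-w)$, and $f(x,\sigma x')=-1-f(x,x')$. Hence $\mO_x$ and $\mO_{x'}$ are equal or collinear if and only if $f(x,x')\in\{0,-1\}$. We then call $x,x'$ {\em adjacent}, and write $\eps(x,x')$ for the value of a cochain $\eps$ on $(\mO_x,\mO_{x'})$.

A proper triangle lifts to a path $x_1\sim y\sim x_3\sim\sigma x_1$, because $\mS_0$ has no triangles. Putting $x_2=\sigma y$, we see that it is represented by points with
\begin{equation}\label{tri}
f(x_1,x_2)=f(x_2,x_3)=f(x_3,x_1)=-1.
\end{equation}

\subsection{Automorphisms}

The first step of the next proof is taken from \cite[Remark 4.7]{TT1}.

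\begin{lemma}\label{aut}
The group $\Aut(\mE)$ acts faithfully on $\mS'$. Each of its elements is induced by a $\tau$-semilinear bijection $g$ of $V$ with $ge=e$ and $q(gv)=q(v)^\tau$. In particular, it lifts to $\mS_0$.
\end{lemma}

\begin{proof}
Two distinct rosettes have the same base point if and only if no member of one is equal to or collinear with a member of the other. Two distinct points of $\mS'$ are noncollinear if and only if some subtended ovoid contains both. So $\alpha\in\Aut(\mE)$ is induced by a unique automorphism of $\mS'$, hence by a semilinear $g$ on $V'$ with $q(gv)=r\,q(v)^\tau$. Let $\alpha(\mO_x)=\mO_y$. These ovoids span their hyperplanes, so some multiple $y'$ of $y$ satisfies $f(gv,y')=rf(v,x)^\tau$ for all $v\in V'$. Setting $gx=y'$ extends $g$, and the identity $q(gv)=r\,q(v)^\tau$, to $V$. Now $g$ preserves $V'^\perp=Ke$. We scale it so that $ge=e$, which forces $r=1$.
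\end{proof}

An ordinary quadrangle of $\mS'$ spans a hyperbolic $4$-space orthogonal to $e$. So by Witt's theorem, the isometries of $V$ fixing $e$ are transitive on the ordered pairs of opposite lines of $\mS'$, and on the ordered pairs of distinct concurrent lines.

\subsection{Twisting}

The next result carries the method of \cite{Brown1,Brown2} over to arbitrary fields.

\begin{proposition}\label{twist}
There is a bijection $[\eps]\mapsto\mS(\eps)$ from $H^1$ to the set of quadrangles over $\mE$, with $\mS(0)=\mS_0$. An automorphism $\alpha$ of $\mE$ lifts to $\mS(\eps)$ if and only if $\alpha^*[\eps]=[\eps]$.
\end{proposition}

\begin{proof}
Label each point fiber of a $2$-cover of $\mE$ by $\F_2$. The cover is then described by a cochain $\kappa$: for collinear $\mO\neq\mO'$, the points $(\mO,i)$ and $(\mO',j)$ are collinear when $i+j=\kappa(\mO,\mO')$. The cochains which occur are those with sum $0$ around all triangles inside rosettes. Two of them give isomorphic covers if and only if they differ by a coboundary. If the cover comes from a quadrangle, then $\kappa$ has sum $1$ around every proper triangle.

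Conversely, assume this. Adjoin $\mS'$ to the cover, making each line incident with the base point of its rosette. A point over $\mO$ is then on exactly one line through each point of $\mO$, and two points are on at most one line. We check that a point $x$ is collinear with exactly one point of a line $L$ not on $x$. If $L$ is in $\mS'$, this holds because $\mS'$ is a quadrangle and the points of $\mE$ are ovoids. So let $L$ lie over a rosette $R$ with base point $p$.

If $x\in\mS'$, then either $x\sim p$ and no member of $R$ contains $x$, or $x\not\sim p$ and exactly one does. If $x$ lies over an ovoid containing $p$, then $x\sim p$; a line joining $x$ to another point of $L$ would have base point $p$, and so would be $L$. If $x$ lies over an ovoid $\mO$ missing $p$, then two members of $R$ are collinear with $\mO$. They form a proper triangle with $\mO$, so exactly one of the two corresponding points of $L$ is collinear with $x$. Hence we have a quadrangle over $\mE$.

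Let $\kappa_0$ describe $\mA_0$. The cochains giving quadrangles are thus the $\kappa_0+\eps$ with $\eps$ a cocycle, and this defines $\mS(\eps)$. Finally, $\alpha$ lifts if and only if $\alpha^*\kappa+\kappa$ is a coboundary, and $\alpha^*\kappa_0+\kappa_0$ is one by Lemma \ref{aut}.
\end{proof}

\section{Factorization of covers, I --- symmetries}\label{sym}

For a line $\langle p,n\rangle$ of $\mS'$, the {\em symmetries} with that axis are the isometries
\[ x\mapsto x+t\big(f(x,p)n-f(x,n)p\big),\qquad t\in K. \]
They fix $e$, and they fix every line of $\mS_0$ meeting the axis. Let $G\leq\Aut(\mE)$ be the group generated by the symmetries for all axes. Put
\[ \ell=\{(0,\eta,0)\},\qquad\ell^-=\{(\xi,0,0)\}. \]
The symmetries with axis $\ell$ are the maps $u_t:(\xi,\eta,w)\mapsto(\xi,\eta+t\xi,w)$. With those of axis $\ell^-$ they generate $\SL_2(K)$, acting by
\begin{equation}\label{sl2}
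(\xi,\eta,w)\mapsto(a\xi+b\eta,\ a'\xi+b'\eta,\ w).
\end{equation}
This group contains $j:(\xi,\eta,w)\mapsto(\eta,-\xi,w)$, which interchanges $\ell$ and $\ell^-$. Since the opposition graph on the lines of a thick quadrangle is connected, $G$ is transitive on the lines of $\mS'$.

The rosettes with base point on $\ell$ will be called {\em vertical}. They partition the point set of $\mE$, and are the sets
\[ R(\xi,w)=\{\mO_{(\xi,\eta,w)} : [\xi,\eta]=Q(w)\}=R(-\xi,e-w),\qquad\xi\neq0,\ w\in W_1. \]
The base point of $R(\xi,w)$ is $(0,\xi,0)$, and the $u_t$ permute its members transitively. The {\em width} of an adjacent pair $x,x'$ is $[\xi,\xi']$. It changes sign when $x'$ is replaced by $\sigma x'$, and it is zero if and only if both ovoids are in one vertical rosette. A cocycle is {\em normalized} (at $\ell$) if it vanishes on the pairs of width zero. Every class has a normalized representative, and the same can be said for any line of $\mS'$ in place of $\ell$.

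The {\em brackets} of three vectors $\xi_1,\xi_2,\xi_3$, or of three points $x_i=(\xi_i,\eta_i,w_i)$, are
\[ a_1=[\xi_2,\xi_3],\qquad a_2=[\xi_3,\xi_1],\qquad a_3=[\xi_1,\xi_2]. \]
They satisfy $\sum a_i\xi_i=0$. For three points on a line of $\mA_0$ we have $a_1+a_2+a_3=0$. Conversely, on a line $x_1x_2$ with $a_3\neq0$, each solution $(a_1,a_2)$ of this equation comes from a point $x_3$. Every nonzero $a_3$ is the width of a pair with $f(x_1,x_2)$ equal to $0$, and of a pair with $f(x_1,x_2)$ equal to $-1$, because
\begin{equation}\label{shift}
f(u_sx,u_tx')=f(x,x')+(t-s)[\xi,\xi'].
\end{equation}

\begin{lemma}\label{brackets}
Let $x_1,x_2\in\mA_0$ with $f(x_1,x_2)=-1$ and width $a_3$.
\begin{itemize}
\item[{\rm(i)}] If $x_3\in\mA_0$ satisfies \eqref{tri}, then $a_1a_2$ is a value of $Q$.
\item[{\rm(ii)}] Let $a_3\neq0$, and let $a_1,a_2\in K$ and $z\in W$ satisfy $Q(z)=a_1a_2$ and $T(z)=a_1+a_2-a_3$. Then some $x_3\in\mA_0$ satisfies \eqref{tri} and gives the brackets $a_1,a_2,a_3$.
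\end{itemize}
\end{lemma}

\begin{proof}
(i) We have $\sum a_ix_i=(0,\eta,w)$ with $T(w)=a_1+a_2+a_3$. Evaluating $q$ gives $Q(w)=a_1a_2+a_2a_3+a_3a_1$. Hence $Q(w-a_3e)=Q(w)-a_3T(w)+a_3^2=a_1a_2$.

(ii) Put $w=z+a_3e$, so that $T(w)$ and $Q(w)$ have the values just found. As $\xi_1,\xi_2$ are independent, we can choose $\eta$ such that $v=(0,\eta,w)$ has $f(v,x_1)=-a_2-a_3$ and $f(v,x_2)=-a_1-a_3$. Let $x_3=(v-a_1x_1-a_2x_2)/a_3$. Then $T(w_3)=1$, \eqref{tri} holds, the brackets are as required, and
\[ a_3^2\,q(x_3)=-Q(w)+a_1(a_2+a_3)+a_2(a_1+a_3)-a_1a_2=0.\qedhere \]
\end{proof}

Let $\Lambda$ be the subring of $K$ generated by $1$ and all $T(w)^2/Q(w)$ with $w\neq0$. For a normalized cocycle $\vartheta$, let $D(\vartheta)$ be the set of $a\in K$ such that $\vartheta$ vanishes on all adjacent pairs of width $a$.

\begin{lemma}\label{module}
The set $D(\vartheta)$ is a $\Lambda$-submodule of $K$. If $\vartheta$ is a coboundary and $D(\vartheta)\neq0$, then $\vartheta=0$.
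\end{lemma}

\begin{proof}
The set $D=D(\vartheta)$ contains $0$ and is closed under negation. The triangles inside rosettes show that it is closed under addition. Let $a\in D$ and $Q(z)=1$, and suppose that $a_3=2a-aT(z)\neq0$. By Lemma \ref{brackets}(ii), applied to $\pm az$, every adjacent pair of width $\pm a_3$ lies in a triangle whose other two sides have width $\pm a$. So $a_3\in D$, and in all cases $aT(z)\in D$. For $z=e-T(w)Q(w)^{-1}w$ we have $Q(z)=1$ and $T(z)=2-T(w)^2/Q(w)$. Hence $\Lambda D\subseteq D$.

Now let $\vartheta$ be the coboundary of $g$, and let $0\neq a\in D$. Then $g$ is constant on each vertical rosette, and has the same value on $R(\xi,w)$ and $R(\xi',w')$ whenever $[\xi,\xi']=a$. For any independent $\xi,\xi'$ there is $\xi''$ with $[\xi,\xi'']=[\xi',\xi'']=a$. So $g$ is constant.
\end{proof}

\begin{theorem}[Lifting of symmetries]\label{lift}
\begin{itemize}
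\item[{\rm(i)}] Let $\eps$ be normalized at a line $m$ of $\mS'$. A symmetry $u$ with axis $m$ lifts to $\mS(\eps)$ if and only if $u^*\eps=\eps$.
\item[{\rm(ii)}] If $K$ has no definite valuation, then $G$ acts trivially on $H^1$.
\end{itemize}
\end{theorem}

\begin{proof}
We may take $m=\ell$ and $u=u_t$ with $t\neq0$. The cocycle $\vartheta=u_t^*\eps+\eps$ is normalized. We claim that $1/t\in D(\vartheta)$. It suffices to treat pairs $x,y$ with $f(x,y)=0$ and width $\pm1/t$, and after interchanging $x$ and $y$ the width is $-1/t$. By \eqref{shift}, $f(x,u_ty)=-1$. The triangles $x,y,u_ty$ and $x,u_tx,u_ty$ now give $\eps(x,y)=\eps(x,u_ty)=\eps(u_tx,u_ty)$, as claimed.

By Proposition \ref{twist}, $u_t$ lifts if and only if $\vartheta$ is a coboundary. So (i) follows from Lemma \ref{module}. If there is no definite valuation, then $\Lambda=K$ by Lemma \ref{ring}. Hence $D(\vartheta)=K$ and $\vartheta=0$, which gives (ii).
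\end{proof}

\section{Factorization of covers, II --- Witt functions and symbols}\label{witt}

We now determine the classes fixed by $G$. We begin by constructing them.

\subsection{The quadrangles $\mS_\varphi$}

Let $\varphi$ be a Witt function, and put
\[ \{a_1,a_2,a_3\}=\varphi(a_1)+\varphi(a_2)+\varphi(a_3)+\varphi(a_1a_2a_3). \]
As $\Delta$ contains $-1$ and all nonzero squares, this vanishes if $a_1+a_2+a_3=0$ or $a_1a_2\in\Delta$. For nonzero $\xi_1,\xi_2,\xi_3\in K^2$ with brackets $a_i$, let $\mu(\xi_1,\xi_2,\xi_3)=\varphi(a_1a_2a_3)$. This Maslov index is symmetric and depends only on the spans of the $\xi_i$. It satisfies the usual identity
\begin{equation}\label{maslov}
\mu(\xi_1,\xi_2,\xi_3)+\mu(\xi_1,\xi_2,\xi_4)+\mu(\xi_1,\xi_3,\xi_4)+\mu(\xi_2,\xi_3,\xi_4)=0.
\end{equation}
Indeed, if two vectors are proportional, two terms vanish and the other two agree. Otherwise let $m_1=[\xi_1,\xi_2][\xi_3,\xi_4]$, $m_2=[\xi_1,\xi_3][\xi_4,\xi_2]$ and $m_3=[\xi_1,\xi_4][\xi_2,\xi_3]$. These have sum zero, and the left side is $\{sm_1,sm_2,sm_3\}$ with $s=a_1a_2a_3m_1m_2m_3$.

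Fix $\xi_0\neq0$. For adjacent $x,x'$ define
\begin{equation}\label{def}
\eps_\varphi(x,x')=\mu(\xi_0,\xi,\xi')+\varphi([\xi,\xi']).
\end{equation}
This is unchanged when $\sigma$ is applied to either point, so it is a cochain of $\mE$. By \eqref{maslov}, another choice of $\xi_0$ changes it by a coboundary.

\begin{lemma}\label{cocycle}
The cochain $\eps_\varphi$ is a normalized cocycle fixed by all $u_t$. It is a coboundary if and only if $\varphi$ is trivial.
\end{lemma}

\begin{proof}
By \eqref{maslov}, the sum of the right side of \eqref{def} around any triple of nonzero vectors is $\{a_1,a_2,a_3\}$. This is zero for three points on a line of $\mA_0$. For a proper triangle, represented as in \eqref{tri}, at most one bracket vanishes. So we may assume $a_1a_2\neq0$, and then $a_1a_2\in\Delta$ by Lemma \ref{brackets}(i). Hence $\eps_\varphi$ is a cocycle. It is visibly normalized and fixed by the $u_t$.

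Any normalized cocycle $\eps$ fixed by the $u_t$ takes one value $F(R,R')$ on all collinear pairs from two vertical rosettes $R,R'$ with different base points. So $F$ is a function on the edges of a complete multipartite graph with at least three parts. The cycles of such a graph are generated by its triangles. Therefore
\begin{equation}\label{crit}
\eps\text{ is a coboundary}\iff F\text{ has sum zero around all triangles of this graph.}
\end{equation}
All triples in $(K^\times)^3$ occur as brackets of vectors. So $\eps_\varphi$ is a coboundary if and only if $\{a_1,a_2,a_3\}$ vanishes on $(K^\times)^3$, that is, if and only if $\varphi$ is trivial.
\end{proof}

We put $\mS_\varphi=\mS(\eps_\varphi)$.

\begin{lemma}\label{swap}
The class of $\eps_\varphi$ is fixed by $j$.
\end{lemma}

\begin{proof}
Let $f(x,x')=0$, and put $a=[\xi,\xi']$, $b=[\eta,\eta']$, $m=[\xi,\eta']$. Apply \eqref{maslov} to $\xi_0,\xi,\xi',\eta'$ and to $\xi_0,\xi,\eta,\eta'$. As $[\xi,\eta]$ and $[\xi',\eta']$ lie in $\Delta$, we get
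\[ (\eps_\varphi+j^*\eps_\varphi)(x,x')=\mu(\xi_0,\xi,\eta)+\mu(\xi_0,\xi',\eta')+\varphi(a)+\varphi(am)+\varphi(b)+\varphi(bm). \]
The first two terms form a coboundary, and we show that the other four cancel. Since $[\xi',\eta]=B(w,w')-m$, the Pl\"ucker relation gives
\[ ab=m^2-B(w,w')m+Q(w)Q(w')=Q\big(mw-Q(w)w'\big)/Q(w). \]
If $ab\neq0$, then $ab\in\Delta$. If $ab=0$, then $mw=Q(w)w'$, and applying $T$ gives $m=Q(w)\in\Delta$. In both cases the four terms cancel in pairs.
\end{proof}

Suppose that $g$, as in Lemma \ref{aut}, fixes $\ell$. It acts on $V/\ell^\perp\cong K^2$, that is on the coordinate $\xi$, by a semilinear map $\bar g$. We have $[\bar g\xi,\bar g\xi']=s[\xi,\xi']^\tau$ for some $s\in K^\times$, which we call the {\em determinant} of $g$ at $\ell$. Every $s$ occurs with $\tau=1$: take $(\xi,\eta,w)\mapsto(\bar g\xi,s^{-1}\bar g\eta,w)$ with $\det\bar g=s$. Also, $g$ induces on $\ell^\perp/\ell\cong W$ a semilinear bijection with $Q(gw)=Q(w)^\tau$. So $\tau$ fixes the isometry class of $Q$, and $\Delta^\tau=\Delta$. Conversely, by Witt's theorem such a bijection of $W$ can be adjusted to fix $e$, and it then extends to $V$. This justifies the description of $\Sigma$ in the introduction.

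\begin{theorem}\label{which}
The class of $\eps_\varphi$ is fixed by $G$. Let $\alpha\in\Aut(\mE)$ have companion automorphism $\tau$. Choose $\beta\in G$ such that $\beta\alpha$ fixes $\ell$, with determinant $s$ at $\ell$. Then, for $\mS=\mS_\varphi$, the cover $\alpha\circ\pi$ factorizes if and only if the Witt function
\[ a\mapsto\varphi(sa^\tau)+\varphi(a) \]
is trivial.
\end{theorem}

\begin{proof}
If $g$ fixes $\ell$ with determinant $s$, then \eqref{def} shows that $g^*[\eps_\varphi]=[\eps_{\varphi'}]$, where $\varphi'(a)=\varphi(sa^\tau)$ is again a Witt function. So the set $X$ of all classes $[\eps_\varphi]$ is stable under the stabilizer of $\ell$, and by Lemma \ref{swap} under $j$. The orbit of $\ell$ under the group they generate contains all lines opposite $\ell$, hence all lines. So this group is $\Aut(\mE)$. Since the $u_t$ fix $X$ elementwise, so do their conjugates, and these generate $G$. Thus $\alpha^*[\eps_\varphi]=(\beta\alpha)^*[\eps_\varphi]=[\eps_{\varphi'}]$. Now apply Proposition \ref{twist} and Lemma \ref{cocycle}.
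\end{proof}

\subsection{The converse}

\begin{theorem}\label{class}
Every class in $H^1$ which is fixed by $G$ equals $[\eps_\varphi]$ for some Witt function $\varphi$.
\end{theorem}

Fix such a class. By Theorem \ref{lift}(i), a representative normalized at a line is fixed by the symmetries with that axis. We will use this for several lines.

Let $p$ be a nonzero singular vector of $V'$, and take a representative $\eps$ which vanishes inside all rosettes with base point $p$. For such a rosette $R$ and a subtended ovoid $\mO$ missing $p$, let $\eps(\mO,R)$ be the common value of $\eps(\mO,\mO')$ for the two $\mO'\in R$ collinear with $\mO$. For two such rosettes put
\[ d_{R,R'}(\mO)=\eps(\mO,R)+\eps(\mO,R'). \]
Changing the representative alters this function by a constant only. Write $R\approx R'$ if $d_{R,R'}$ is constant. This is an equivalence relation on the rosettes with base point $p$.

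\begin{lemma}\label{level}
The value $d_{R,R'}(\mO_x)$ depends on $x$ only through $f(x,p)$.
\end{lemma}

\begin{proof}
A symmetry whose axis contains $p$ fixes $R$ and $R'$. Normalizing at that axis, we see that it preserves $d_{R,R'}$. Let $f(x,p)=f(x',p)=r\neq0$. The space $p^\perp\cap V'$ contains a hyperbolic plane, so $x'-x=r\sum n_i$ with $n_i$ singular in $p^\perp\cap V'$. The product of the maps $v\mapsto v+f(v,p)n_i-f(v,n_i)p$ takes $x$ to a singular vector in $x'+Kp$, and $x'$ is the only such vector.
\end{proof}

\begin{lemma}\label{equiv}
Let $\langle p,n\rangle$ be a line of $\mS'$, and let $x,x'\in\mA_0\cap p^\perp$ with $f(x,n)=f(x',n)$. Then the rosettes $R,R'$ of the lines $xp$ and $x'p$ satisfy $R\approx R'$.
\end{lemma}

\begin{proof}
We may assume that $\langle p,n\rangle=\ell$ and that $\eps$ is normalized. Let $F$ be as in the proof of Lemma \ref{cocycle}. The function $f(\cdot,p)$ takes all nonzero values on $\mA_0\cap n^\perp$. So by Lemma \ref{level} it is enough to compare $d_{R,R'}(\mO_y)$ and $d_{R,R'}(\mO_{y'})$ for $y,y'\in\mA_0\cap n^\perp$. Let $N,N'$ be the rosettes of $yn$ and $y'n$. Then
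\begin{align*}
d_{R,R'}(\mO_y)+d_{R,R'}(\mO_{y'})&=F(N,R)+F(N,R')+F(N',R)+F(N',R')\\
&=d_{N,N'}(\mO_x)+d_{N,N'}(\mO_{x'}),
\end{align*}
and this is zero by Lemma \ref{level}, applied at $n$.
\end{proof}

\begin{lemma}\label{descend}
The class has a normalized representative $\eps$ whose value on an adjacent pair $x,x'$ of nonzero width is a function $F(\xi,\xi')$ of the orbits $\Delta\xi$ and $\Delta\xi'$ only.
\end{lemma}

\begin{proof}
Let $p=(0,\xi,0)$, and let $x=(k\xi,\eta,w)$ be a point of $\mA_0\cap p^\perp$. For $n\in\ell$, the value $f(x,n)$ depends only on $k$. So Lemma \ref{equiv} gives $R(k\xi,w)\approx R(k\xi,w')$. For $n=(\xi,0,0)$ we have $f(x,n)=Q(w)/k$. So $R(k\xi,w)\approx R(k'\xi,w')$ whenever $k/k'=Q(w)/Q(w')$. Moreover $R(k\xi,w)=R(-k\xi,e-w)$. By Lemma \ref{delta}, the rosettes $R(d\xi,w)$ with $d\in\Delta$ and $w\in W_1$ are all equivalent.

Start with any normalized representative, and choose one rosette $R_*$ in each family of this kind. For $R$ in the family of $R_*$, let $g(R)$ be the constant $F(\cdot,R)+F(\cdot,R_*)$. Adding the coboundary of $g$ replaces $F(R,N)$ by $F(R_*,N_*)$.
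\end{proof}

\begin{proof}[Proof of Theorem \ref{class}]
Take $\eps$ and $F$ from Lemma \ref{descend}. Let $g\in\SL_2(K)$ act by $(\xi,\eta,w)\mapsto(g\xi,g\eta,w)$. A transvection fixing $\rho\in K^2$ then acts as a symmetry with axis $\langle(0,\rho,0),(\rho,0,0)\rangle$. So $g$ fixes our class, and $g^*\eps+\eps$ is the coboundary of a function which is constant on vertical rosettes. It follows that sums of $F$ around cycles of vectors are $\SL_2(K)$-invariant.

In particular, for pairwise independent vectors, $F(\xi_1,\xi_2)+F(\xi_2,\xi_3)+F(\xi_3,\xi_1)$ is a function $h(a_1,a_2,a_3)$ of the brackets. It vanishes if these are the brackets of a triangle. Fix $z\in W\setminus Ke$, and put $d_1=Q(z)$ and $d_3=Q(z-e)=d_1+1-T(z)$. The lines of $\mA_0$, and Lemma \ref{brackets}(ii) applied to $az$, give
\begin{equation}\label{flat}
h(a_1,a_2,a_3)=0\ \text{ if }a_1+a_2+a_3=0,\qquad h(d_1a,a,d_3a)=0\ \text{ for }a\in K^\times.
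\end{equation}

For $k,a\in K^\times$ choose vectors with $[\xi,\xi']=a$ and $[\xi,\xi'']=1$, and set
\[ b(k,a)=F(\xi,\xi')+F(k\xi,\xi')+F(\xi,\xi'')+F(k\xi,\xi''). \]
This is independent of $\xi',\xi''$ by Lemma \ref{level}, and of $\xi$ by $\SL_2(K)$-invariance. It depends only on $k\Delta$ and $a\Delta$. The definition yields
\[ b(1,a)=b(k,1)=0,\qquad b(k',k)+b(k'k,a)=b(k,a)+b(k',ka). \]
So $b$ is a $2$-cocycle of the elementary abelian $2$-group $K^\times/\Delta$. Also, replacing $\xi_3$ by $k\xi_3$ gives
\begin{equation}\label{scale}
h(ka_1,ka_2,a_3)=h(a_1,a_2,a_3)+b(k,a_1)+b(k,a_2),
\end{equation}
and likewise for $\xi_1$ and $\xi_2$.

Start from the brackets $(d_1,1,d_3)$ and multiply $\xi_3,\xi_2,\xi_1$ by $k$, in this order. The value of $h$ changes by $0$, $b(k,k)$ and $0$ respectively. It is zero at both ends by \eqref{flat}, so $b(k,k)=0$. The extension of $K^\times/\Delta$ by $\F_2$ defined by $b$ therefore has exponent $2$, and splits. Hence
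\[ b(k,a)=\varphi(k)+\varphi(a)+\varphi(ka) \]
for some function $\varphi:K^\times/\Delta\to\F_2$. We view it as a function on $K$, with $\varphi(0)=0$.

By \eqref{scale}, the sum $h(a_1,a_2,a_3)+\sum\varphi(a_i)$ is unchanged when two of the $a_i$ are multiplied by the same scalar. Such moves take $(a_1,a_2,a_3)$ to $(1,1,a_2a_3/a_1)$, and $(1,1,a)$ to $(1,1,k^2a)$. So the sum equals $\psi(a_1a_2a_3)$ for a function $\psi$ on square classes. The second part of \eqref{flat} says that $\psi(d_1d_3a)=\varphi(a)$, whence $\psi=\varphi$. Thus $h(a_1,a_2,a_3)=\{a_1,a_2,a_3\}$. By the first part of \eqref{flat}, $\varphi$ is a Witt function; the relation is automatic when $ab(a+b)=0$. Finally $\eps+\eps_\varphi$ is a coboundary by \eqref{crit}.
\end{proof}

\subsection{Higher decomposition}

\begin{proof}[Proof of Theorem \ref{MT2}(i)]
By Theorem \ref{lift}(ii) and Theorem \ref{class}, the additive map $\varphi\mapsto[\eps_\varphi]$ is onto $H^1$. Its kernel is given by Lemma \ref{cocycle}. Now use Proposition \ref{twist}.
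\end{proof}

\begin{proof}[Proof of Theorem \ref{MT1}]
For a Witt function $\varphi$ put $c_\varphi(a,b)=\{a,b,1\}$, where $a,b\in K^\times$. This function is symmetric, vanishes if $b\in\Delta$ or $a+b=1$, and is identically zero if and only if $\varphi$ is trivial. For $\varphi'(a)=\varphi(sa)$ we have
\begin{equation}\label{bimult}
c_{\varphi'}(a,b)=\{sa,sb,s\}=c_\varphi(sa,b)+c_\varphi(s,b).
\end{equation}
So $\varphi'+\varphi$ is trivial for all $s$ if and only if $c_\varphi$ is a $Q$-symbol.

Conversely, let $c$ be a $Q$-symbol. The relation $c(a,1-a)=0$ implies $c(a,-a)=0$, as usual, so $c$ is an alternating form on the $\F_2$-space $K^\times/\Delta$. Choose a quadratic form $\varphi$ on this space with polar form $c$, and put $\varphi(0)=0$. Then $\{sa,sb,s\}=c(a,b)$ by the computation \eqref{bimult}, so $\varphi$ is a Witt function with $c_\varphi=c$. Define $\mS_c=\mS_\varphi$. By Lemma \ref{cocycle} this depends only on $c$, and it determines $c$.

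The symbol of $a\mapsto\varphi(sa^\tau)$ is $c(a^\tau,b^\tau)$, so (i) follows from Theorem \ref{which}. For (ii), suppose that all linear automorphisms of $\mE$ lift to $\mS$. Then $G$ lifts, and $\mS=\mS_\varphi$ by Theorem \ref{class}. As every determinant $s$ occurs with $\tau=1$, Theorem \ref{which} and \eqref{bimult} show that $c=c_\varphi$ is a $Q$-symbol. So $\mS=\mS_c$.
\end{proof}

\section{Factorization of covers, III --- valuations}\label{val}

In this section $|\cdot|$ is a definite valuation. For $x\in\mA_0$ let $X=(X_{ij})$ be the matrix with rows $\xi$ and $\eta$. The {\em position} of $x$ is the first index in the list $11,12,21,22$ at which $|X_{ij}|$ is maximal. It depends only on $\mO_x$.

\begin{lemma}\label{pos}
Adjacent points cannot have positions $11$ and $22$, nor $12$ and $21$.
\end{lemma}

\begin{proof}
For adjacent $x,x'$, the element
\[ P=[\xi,\eta']+[\xi',\eta]=X_{11}X'_{22}+X_{22}X'_{11}-X_{12}X'_{21}-X_{21}X'_{12} \]
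equals $B(w,w')$ or $B(w,w'-e)$. As $Q(w'-e)=Q(w')$, we have $|P|^2\leq|\det X\det X'|$. This inequality is homogeneous, so we may scale both matrices to have entry $1$ at their positions. Suppose that these positions are $11$ and $22$, or $12$ and $21$, respectively. The first row of $X'$ has entries of value less than $1$, so $|\det X\det X'|<1$. In the first case $|X'_{21}|<1$, and in the second $|X_{11}|<1$. So one term of $P$ has value $1$ and the other three are smaller. Hence $|P|=1$, a contradiction.
\end{proof}

So the position maps $\mE$ to the ordinary quadrangle $11,12,22,21$, and each triangle goes to a vertex or a side. Put $\omega(x,x')=1$ if the positions of $x,x'$ are $11$ and $12$ in some order, and $\omega(x,x')=0$ otherwise. Then $\omega$ is a cocycle.

Fix $w\in W_1$ and put $n=Q(w)$. Choose $M,t\in K$ with $|M|^2>|n|$ and $|t|>1$. Let $x,y\in\mA_0$ have last coordinate $w$ and matrices
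\[ \begin{pmatrix}M&0\\0&n/M\end{pmatrix},\qquad\begin{pmatrix}0&M\\-n/M&2n/M\end{pmatrix}. \]
Then $f(x,y)=0$. Let $z\in H_1$ be the class of the closed path $x,y,u_ty,u_tx$. Its positions are $11,12,22,21$. Let $\nu:(\xi,\eta,w)\mapsto(t\xi,t^{-1}\eta,w)$. For $i>0$, the image of the path under $\nu^i$ has positions $11,12,12,11$. Therefore
\begin{equation}\label{wind}
\omega(z)=1,\qquad\omega(\nu^iz)=0\quad\text{for }i>0.
\end{equation}

\begin{proof}[Proof of Theorem \ref{MT2}(ii)]
A normalized cocycle fixed by $u_t$ vanishes on $z$. So $\mS(\omega)$ is none of the $\mS_\varphi$, and by Theorem \ref{lift}(i) the symmetry $u_t$ does not lift to it.

Now let $K$ be countable, and fix a basis of $V$. For a finitely generated subfield $k$ of $K$, let $H(k)\leq H_1$ be spanned by the closed paths whose points have coordinates in $k$. By Lemma \ref{aut}, every automorphism of $\mE$ maps $H(k)$ into some $H(k')$. Hence
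\[ N=\{\alpha\in\Aut(\mE):\ \dim(\alpha-1)H(k)<\infty\text{ for all }k\} \]
is a normal subgroup of $\Aut(\mE)$. The classes $\nu^iz$ lie in one $H(k)$, and they are linearly independent by \eqref{wind}. So $\nu\notin N$.

We claim that $N=1$. Otherwise $N$ moves a line of $\mS'$. If it takes some line to a different concurrent one, then by normality any two concurrent lines are in one $N$-orbit, and $N$ is transitive on lines. So in any case $N$ takes some line to an opposite one. By normality some $\alpha\in N$ takes $\ell$ to $\ell^-$. Then $\alpha u_1\alpha^{-1}u_1^{-1}\in N$ is induced by a noncentral element of the group \eqref{sl2}. As $K$ is infinite, every proper normal subgroup of $\SL_2(K)$ is central. So $N$ contains the image of the group \eqref{sl2}, and with it $\nu$. This contradiction proves the claim.

The space $(\alpha-1)H(k)$ is determined by $k$, the matrix of $\alpha$, and the restriction to $k$ of the companion automorphism. So there are only countably many such spaces. List the infinite-dimensional ones as $Z_1,Z_2,\ldots$, and choose linearly independent $z_i\in Z_i$ one after another. Some class $[\eps]\in H^1=\mathrm{Hom}(H_1,\F_2)$ has value $1$ on all $z_i$. If $\alpha\neq1$, then $\alpha\notin N$, so $(\alpha-1)H_1$ contains some $z_i$, and $\alpha^*[\eps]\neq[\eps]$. By Proposition \ref{twist}, only the identity lifts to $\mS(\eps)$.
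\end{proof}

\section{The question of Cardinali and Sastry over particular fields}\label{fields}

\begin{corollary}
Let $K$ be a local or global field. A pair of orthogonal type over $K$ has the higher decomposition property if and only if $\mS$ is the quadric $\mS_0$.
\end{corollary}

\begin{proof}
By Theorem \ref{MT1} we must show that every $Q$-symbol $c$ is zero. Suppose that $Q(w_0)+aQ(w_1)+bQ(w_2)=0$ has a nontrivial solution. If all $w_i$ are nonzero, the defining relations give $c(a,b)=0$. If one is zero, then $a$, $b$ or $ab$ lies in $\Delta$, with the same conclusion. The form $Q\perp aQ\perp bQ$ has dimension at least $6$. Over a local or global field it is therefore isotropic, unless it is definite at a real place.

This settles all fields without real places, and for $K=\mathbb{R}$ we have $\Delta=K^\times$. For a number field, $K^\times$ is generated by the elements which are negative at no more than one real place. Two such elements $a,b$ show at most three of the four possible pairs of signs. Replacing them by $\pm a,\pm b$, which does not change $c(a,b)$, we may assume that they are nowhere both positive. Then the form is isotropic.
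\end{proof}

\subsection{Examples}

\begin{itemize}
\item[(1)] Let $K$ be algebraic over a finite field. There are no nontrivial valuations, and $\Delta=K^\times$. So $\mS_0$ is the only quadrangle over $\mE$, and all covers factorize. For finite $K$ this is known from \cite{TP,Brown2,BTVM} and \cite{TT1}.

\item[(2)] Let $K$ be real closed, so that again $\Delta=K^\times$. The ring of a definite valuation contains all $T(w)^2/Q(w)$, and these fill the interval $[0,4]$. So there is no such valuation if $K$ is archimedean. Otherwise the convex hull of $\mathbb{Z}$ gives one, by the Cauchy-Schwarz inequality. Hence all quadrangles over $\mE$ have the higher decomposition property if and only if $K$ is archimedean, and then $\mS_0$ is the only one.

\item[(3)] Let $K$ be the perfect closure of $\F_2(t)$, and $Q=X^2+XY+Y^2$. Then $\mS'=\mQ(4,K)\cong\mW(K)$, and $\mE$ is a geometry of elliptic ovoids as in \cite{CS}. The $t$-adic valuation is definite, because $Q$ is anisotropic over its residue field. So there is a quadrangle over $\mE$ for which none of the $2$-covers $\gamma\neq\pi$ factorizes. The same holds for $K=\mathbb{Q}$ and $Q=X^2+Y^2$, with the $3$-adic valuation.

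\item[(4)] Let $K=\F_2((x))((y))$, with its henselian valuation $v:K^\times\to\mathbb{Z}^2$, and let $Q=X^2+XY+Y^2$. By Hensel's lemma $\Delta=v^{-1}(2\mathbb{Z}^2)$. The only nonzero alternating form on $K^\times/\Delta$ is $c(a,b)=\det(v(a),v(b))\bmod2$. It is a $Q$-symbol, since two of $v(a)$, $v(1-a)$, $0$ always coincide, and it is $\Sigma$-invariant by uniqueness. So exactly two quadrangles over $\mE$ have the higher decomposition property: $\mS_0$ and $\mS_c$.
\end{itemize}

\begin{remark}
We do not know whether countability is needed in Theorem \ref{MT2}(ii), nor whether nontrivial Witt functions can exist when there is no definite valuation. Theorem \ref{MT1} depends on neither question.
\end{remark}

\appendix
\section{Two lemmas on anisotropic forms}

\begin{lemma}\label{delta}
The group $\Delta$ is generated by $-1$ and the quotients $Q(w)/Q(w')$ with $w,w'\in W_1$.
\end{lemma}

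\begin{proof}
Let $\Delta'$ be the group they generate, so that $Q(W_1)$ lies in one coset $C$ of $\Delta'$. Choose $w\in W_1\setminus Ke$. The plane $Ke+Kw$ can be identified with the separable extension $K[X]/(X^2-X+Q(w))$, with identity $e$, norm $Q$ and trace $T$. The trace form is nondegenerate. So for each $a\in K^\times$ the plane contains $w'$ with $T(w')=1$ and $T(ww')=a$. From $Q(w)Q(w')=a^2Q(ww'/a)$ we get $a^2\in C$. Taking $a=1$ gives $C=\Delta'$. Hence $\Delta'$ contains all nonzero squares, and so all $Q(y)$ with $T(y)\neq0$. For $y\neq0$ with $T(y)=0$, use
\[ Q\big(Q(y)w+Q(w)y\big)=Q(y)\,Q(w)\,Q(w+y), \]
where $T$ is nonzero on each of $Q(y)w+Q(w)y$, $w$ and $w+y$.
\end{proof}

\begin{lemma}\label{ring}
If $K$ has no definite valuation, then $\Lambda=K$.
\end{lemma}

\begin{proof}
Suppose first that $\Lambda$ is a field. It then contains $Q(W_1)$. If $\mathrm{char}\,K\neq2$, choose $y\neq0$ with $T(y)=0$. Then $a^2Q(y)=Q(e/2+ay)-Q(e/2)\in\Lambda$ for all $a\in K$. So $\Lambda$ contains all squares, and $\Lambda=K$. If $\mathrm{char}\,K=2$, choose $w\in W_1$. Then $Q(w+ae)=Q(w)+a^2+a$ is a nonzero element of $\Lambda$, and $a^2+a\in\Lambda$, for all $a\in K$. If $\Lambda=\F_2$ this forces $a^2+a=0$, so $K=\F_2$. Otherwise take $r\in\Lambda\setminus\F_2$, and note that $(r^2+r)a=(ra)^2+ra+r^2(a^2+a)\in\Lambda$. Again $\Lambda=K$.

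Suppose next that $\Lambda$ is not a field; we construct a definite valuation. By Chevalley's extension theorem, $\Lambda$ lies in the ring $\mathfrak{o}$ of a nontrivial valuation $|\cdot|$ of $K$. So $|B(w,e')|^2\leq|Q(w)|$ for all $w\in W$, first for $e'=e$, and hence for every image $e'$ of $e$ under an isometry of $W$. These images include $e$ and all $e-T(w)Q(w)^{-1}w$, so they contain a basis $e_1,\ldots,e_n$. As $B$ is nondegenerate,
\[ B(w,w')=\sum_{i,k}b_{ik}B(w,e_i)B(w',e_k) \]
with constants $b_{ik}$. So there is a bound $C\geq1$ for the values of all the quotients
\[ \zeta(w,w')=\frac{B(w,w')^2}{Q(w)Q(w')},\qquad w,w'\neq0. \]
If $w''$ is the image of $w$ under the reflection in $w'$, then $\zeta(w,w'')=(\zeta(w,w')-2)^2$. Thus a quotient $\zeta$ with $|\zeta|>1$ satisfies $|\zeta|^{2^m}\leq C$ for all $m$. It follows that every product of quotients has value at most $C$. The ring generated by $\mathfrak{o}$ and all the quotients is therefore not $K$. Since it contains $\mathfrak{o}$, it is the ring of a nontrivial valuation, and this valuation is definite.
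\end{proof}

\begin{thebibliography}{99}

\bibitem{BTVM} L. Brouns, J. A. Thas and H. Van Maldeghem, A characterization of $Q(5,q)$ using one subquadrangle $Q(4,q)$, {\em European J. Combin.} {\bf 23} (2002), 163--177.

\bibitem{Brown1} M. R. Brown, Semipartial geometries and generalized quadrangles of order $(r,r^2)$, {\em Bull. Belg. Math. Soc. Simon Stevin} {\bf 5} (1998), 187--205.

\bibitem{Brown2} M. R. Brown, A characterisation of the generalized quadrangle $Q(5,q)$ using cohomology, {\em J. Algebraic Combin.} {\bf 15} (2002), 107--125.

\bibitem{CS} I. Cardinali and N. S. N. Sastry, Elliptic ovoids and their rosettes in a classical generalized quadrangle of even order, {\em Proc. Indian Acad. Sci. Math. Sci.} {\bf 126} (2016), 591--612.

\bibitem{EKM} R. Elman, N. Karpenko and A. Merkurjev, {\em The Algebraic and Geometric Theory of Quadratic Forms}, Amer. Math. Soc., Providence, 2008.

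\bibitem{KT} L. Kramer and K. Tent, A Maslov cocycle for unitary groups, {\em Proc. London Math. Soc.} {\bf 100} (2010), 91--115.

\bibitem{Kubota} T. Kubota, Topological covering of $SL(2)$ over a local field, {\em J. Math. Soc. Japan} {\bf 19} (1967), 114--121.

\bibitem{TP} J. A. Thas and S. E. Payne, Spreads and ovoids in finite generalized quadrangles, {\em Geom. Dedicata} {\bf 52} (1994), 227--253.

\bibitem{TT1} J. A. Thas and K. Thas, Covers of generalized quadrangles, {\em Glasg. Math. J.} {\bf 60} (2018); arXiv:1607.05892.

\bibitem{TT2} J. A. Thas and K. Thas, Covers of generalized quadrangles, 2. Kantor-Knuth covers and embedded ovoids, arXiv:2006.05326.

\bibitem{TT3} J. A. Thas and K. Thas, Epimorphisms of generalized polygons A: The planes, quadrangles and hexagons, arXiv:2201.03901.

\bibitem{Tits} J. Tits, {\em Buildings of Spherical Type and Finite BN-Pairs}, Lecture Notes in Math. {\bf 386}, Springer, Berlin, 1974.

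\end{thebibliography}

\end{document}
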